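\documentclass[a4paper]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Var}{\mathrm{var}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Stochastic Thiele equations under arbitrary non-monotone information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stochastic Thiele equation has been extended to certain models in which the insurer discards information. We determine all information structures, monotone or not, that admit such an equation. If every bounded payment has a prospective reserve of finite variation, then the information must be generated by the current value of a pure jump process. For information of this kind we derive the Thiele equation, allowing recurrent states, discarding at arbitrary times, and general payments. We give necessary and sufficient conditions on the jump process, both for integrable and for bounded payments. Examples include as-if-Markov reserving and the automatic deletion of data.
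\end{abstract}

\section{Introduction}

An insurer who deletes health records, stores data for a limited period, or reserves on the basis of the current state alone works with information that is not a filtration. \citet{CF2021} extended the stochastic Thiele equation of \citet{Norberg1992,Norberg1996} to one class of such information structures. They found a backward-looking term that accounts for what has been discarded. In their model, discarding takes place only when the insured changes state, the insurer always knows the current state and how often it has been left before, the expected number of transitions is finite, and the payments have a prescribed form.

In this paper, the information is an arbitrary family of $\sigma$-algebras, and we ask when a stochastic Thiele equation exists. The answer has three parts.
\begin{itemize}
\item \emph{The equation.} It holds whenever the information is the current value of a pure jump process on a standard Borel space and a first moment condition is met (Theorem~\ref{thm:thiele}). None of the four restrictions above is needed.
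\item \emph{Necessity of the jump structure.} If all bounded payments have reserves of finite variation, then the information is of this type (Theorem~\ref{thm:jump}). No regularity of the $\sigma$-algebras is assumed.
\item \emph{Exact criteria.} All integrable contracts have reserves of finite variation if and only if a weighted number of sojourns is bounded, and then all of them obey the equation (Theorem~\ref{thm:L1}). For bounded payments the exact condition is weaker. Under it, the equation still holds if the forward and backward terms are taken together as a principal value (Theorem~\ref{thm:Linf}).
\end{itemize}

The most general earlier framework that we know is that of \citet{C2021}, on which \citet{CF2021} build. It provides infinitesimal martingale representations for numbered pieces of information that arrive and are deleted at random times, with a finite expected number of such times. It leaves a general theory and necessary conditions open. From these two papers we take the form of the equation, the representation of reserves as quotients, and the positivity of the denominators (Lemma~\ref{lem:pos}). For full information, \citet{CF2024} prove a path-wise Thiele equation with uniqueness. \citet{CW2026} show that the reserve given the current state has finite variation in finite state models with square integrable numbers of transitions.

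For filtrations, \citet{JS1994} characterized jumping filtrations through the finite variation of their martingales. Theorem~\ref{thm:jump} is a counterpart without monotonicity, where stopping times and martingale inequalities are not available. We are not aware of an earlier converse of this kind. Our proofs use Banach's principle, random signs, and the change of density theorems of \citet{Maurey1974} and \citet{Yan1980}.

The paper is organized as follows. Section~\ref{sec:sketch} gives an informal sketch. Sections~\ref{sec:model} and~\ref{sec:statewise} introduce the model and the state-wise quantities. Section~\ref{sec:thiele} states the main results and derives the equation. Section~\ref{sec:jump} proves that the jump structure is necessary, and Section~\ref{sec:criteria} proves the exact criteria. Section~\ref{sec:examples} contains examples.

\section{Short sketch of concepts and results}\label{sec:sketch}

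Let $Y(t)$ be the value at time $t$ of the future payments of a payment process $B$, discounted with a bank account $\kappa$. Given information $\G_t$, the prospective reserve is $\E[Y(t)\,|\,\G_t]$.

\subsubsection*{From jump information to the equation}

Suppose that $\G_t=\sigma(\Gamma_t)$ for a jump process $\Gamma$ with countably many values, which we call labels. With $I_x(t)=\1_{\{\Gamma_t=x\}}$ and $p_x(t)=\E[I_x(t)]$, the reserve for label $x$ is $V_x(t)=\E[I_x(t)Y(t)]/p_x(t)$. The product rule suggests
\begin{align*}
0=V_x(\d t)-V_x(t-)\frac{\kappa(\d t)}{\kappa(t-)}+\frac{\E[I_x(t-)B(\d t)]}{p_x(t-)}-\frac{\E[(Y(t)-V_x(t))\,I_x(\d t)]}{p_x(t-)}.
\end{align*}
In the last term, exits from $x$ produce the forward part of the Thiele equation, and entries into $x$ produce the backward part.

\subsubsection*{From the equation to jump information}

A path-wise equation requires reserves of finite variation. To see what this entails, consider the conditional law $\pi_t=P(\,\cdot\,|\,\G_t)$. When $\pi$ moves far in total variation, there is a payment whose reserve moves as well. If this happens too often, an average of such payments with random signs is small but has a reserve of large variation, which is impossible. Hence $\pi$ is c\`adl\`ag in total variation. At a fixed time, two values of $\pi_t$ are equal or mutually singular. The groups of policies that the insurer cannot tell apart can therefore be followed through time and labeled, and the labels form $\Gamma$.

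\section{Modeling of non-monotone information}\label{sec:model}

Let $(\Omega,\mathbb{F},P)$ be the completion of a standard Borel probability space, with null-sets $\mathcal{A}$, and fix a horizon $T\in(0,\infty)$. The \emph{information} is any family $\G=(\G_t)_{t\in[0,T]}$ of sub-$\sigma$-algebras containing $\mathcal{A}$. Random variables are taken to be Borel. Processes and $\sigma$-algebras are extended beyond $T$ by their value at $T$.

Let $D=\{jT2^{-k}:j,k\in\mathbb{N}_0\}$. A \emph{grid} is a set $F=\{0=t_0<\dots<t_r=T\}\subset D$. For a function $X$ on $[0,T]$ with total variation $\Var(X)$, put
\begin{align*}
\|X\|:=|X(T)|+\Var(X),\qquad \|X\|_F:=|X(T)|+\sum_i|X(t_i)-X(t_{i-1})|.
\end{align*}
Then $\sup|X|\le\|X\|$ and $\|XX'\|\le2\|X\|\|X'\|$. If $X$ is c\`adl\`ag, then $\|X\|=\sup_F\|X\|_F$.

\subsubsection*{Contracts}

The bank account $\kappa$ is deterministic, c\`adl\`ag, of finite variation, positive, and bounded away from zero. A \emph{contract} consists of a c\`adl\`ag process $B$ of finite variation and a terminal payment $\xi$, which may represent all payments after $T$. We set
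\begin{align}\label{eq:Y}
Y(t):=\frac{\kappa(t)}{\kappa(T)}\xi+\int_{(t,T]}\frac{\kappa(t)}{\kappa(s)}B(\d s),\quad\text{so that}\quad Y(\d t)=Y(t-)\frac{\kappa(\d t)}{\kappa(t-)}-B(\d t).
\end{align}
The contract is \emph{integrable} or \emph{bounded} if $\Xi:=|\xi|+\Var(B)$ is. Note that $\|Y\|$ is at most a constant times $\Xi$. We do not require $B$ to be adapted, so random interest can be absorbed into $B$.

\begin{definition}
An integrable contract has a \emph{regular reserve} if $t\mapsto\E[Y(t)\,|\,\G_t]$ has a modification with c\`adl\`ag paths of finite variation.
\end{definition}

For a pure terminal payment ($B=0$), this means that $t\mapsto\E[\xi\,|\,\G_t]$ has such a modification, which we denote by $\Pi\xi$.

\begin{remark}
Regularity is necessary for any Lebesgue--Stieltjes equation for the reserve. In a multi-state model, $\G_t\subseteq\mathcal{F}_t$ for the filtration $\mathcal{F}$ of a non-explosive jump process, and all $\mathcal{F}$-local martingales have finite variation \citep{JS1994}. There, a reserve is regular exactly when it has an It\^o differential. We do not treat equations driven by diffusions.
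\end{remark}

\subsubsection*{Jump information}

\begin{definition}
A \emph{generator} of $\G$ is a process $\Gamma$ with values in a standard Borel space $E$ whose paths are right-continuous step functions with finitely many jumps, and for which $\G_t=\sigma(\Gamma_t)\vee\mathcal{A}$ for all $t$. If a generator exists, we call $\G$ \emph{jump information}. A \emph{weight} is a Borel function $h:E\to(0,1]$.
\end{definition}

Let $\tau_1<\dots<\tau_N\le T$ be the jump times of $\Gamma$, let $\tau_0:=0$ and $\tau_{N+1}:=\infty$, and let $\gamma_k:=\Gamma_{\tau_k}$. The intervals $[\tau_k,\tau_{k+1})$ are the \emph{sojourns}. We write $\mathcal{R}:=\{\gamma_0,\dots,\gamma_N\}$ and $I_x(t):=\1_{\{\Gamma_t=x\}}$, and $N_x$ is the number of sojourns with label $x$. The first moment condition mentioned in the introduction is
\begin{align}\label{M}\tag{M}
\E\Big[(1+\Xi)\sum_{k=0}^Nh(\gamma_k)\Big]<\infty\quad\text{for some weight }h.
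\end{align}

\section{State-wise prospective reserves and transition rates}\label{sec:statewise}

Let $\Gamma$ be a generator. Disintegrate the finite measure $f\mapsto\E[(N+1)^{-1}\sum_{x\in\mathcal{R}}f(x,\cdot)]$ on $E\times\Omega$ as $m(\d x)\tilde P_x(\d\omega)$. Here $m(E)\le1$, and $\tilde P_x$ is a probability measure carried by $\{x\in\mathcal{R}\}$. Let $\E_x$ denote integration with respect to the $\sigma$-finite measure $P_x:=(N+1)\tilde P_x$. For Borel $f\ge0$,
\begin{align}\label{eq:campbell}
\E\Big[\sum_{x\in\mathcal{R}}f(x,\cdot)\Big]=\int_E\E_x[f(x,\cdot)]\,m(\d x).
\end{align}
In particular, a Borel property of $(x,\omega)$ holds $P_x$-a.e.\ for $m$-a.e.\ $x$ if and only if it almost surely holds for all $x\in\mathcal{R}$. We use this freely. If $E$ is countable, then $P_x$ is a multiple of $P(\,\cdot\cap\{x\in\mathcal{R}\})$.

For an integrable contract, define
\begin{align*}
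p_x(t):=\E_x[I_x(t)],\qquad q_x(t):=\E_x[I_x(t)Y(t)],\qquad V_x(t):=\frac{q_x(t)}{p_x(t)}.
\end{align*}
Undefined quotients are set to zero throughout. By \eqref{eq:campbell}, $p_x(t)$ and $q_x(t)$ are $m$-densities of $P(\Gamma_t\in\cdot\,)$ and $\E[Y(t)\1_{\{\Gamma_t\in\cdot\}}]$. Hence, for each $t$,
\begin{align}\label{eq:version}
V(t):=V_{\Gamma_t}(t)=\E[Y(t)\,|\,\G_t]\quad\text{almost surely.}
\end{align}
The functions $V_x$ are the \emph{state-wise prospective reserves}. We write $p_\Gamma$ for the process $t\mapsto p_{\Gamma_t}(t)$, and likewise for other state-wise quantities.

\begin{lemma}\label{lem:pos}
Almost surely, every sojourn $[u,v)$ with label $x$ and every $s\in D\cap[u,v)$ satisfy
\begin{align*}
P_x(\Gamma=x\text{ on }[u,s])>0,\qquad P_x(\Gamma=x\text{ on }[s,v))>0,
\end{align*}
where $u$ and $v$ are treated as constants. In particular, $\inf p_\Gamma>0$ almost surely.
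\end{lemma}
\begin{proof}
Fix $x$ and $s$. On $\{\Gamma_s=x\}$, let $\tau$ be the end of the current sojourn. The values $v$ with $P_x(\Gamma_s=x,\tau\ge v)=0$ form a half-line, which $\tau$ avoids $P_x$-a.e.\ on $\{\Gamma_s=x\}$. The start of the sojourn is treated in the same way. Finally, every sojourn meets $D$.
\end{proof}

\subsubsection*{Further state-dependent quantities}

Let $\mathcal{N}_x(\d t\times\d y)$ count the jumps from $x$ to $y$, and let $\overline{\mathcal{N}}_x(\d t\times\d y)$ count the jumps from $y$ to $x$. The averaged payments and the forward and backward transition rates are
\begin{align*}
A_x(\d t):=\frac{\E_x[I_x(t-)B(\d t)]}{p_x(t-)},\quad
\lambda_x(\d t\times\d y):=\frac{\E_x[\mathcal{N}_x(\d t\times\d y)]}{p_x(t-)},\quad
\overline{\lambda}_x(\d t\times\d y):=\frac{\E_x[\overline{\mathcal{N}}_x(\d t\times\d y)]}{p_x(t)}.
\end{align*}
Now assume \eqref{M}. The reserve for staying in $x$ is
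\begin{align*}
V_{xx}(t):=\frac{\E_x[I_x(t-)I_x(t)Y(t)]}{\E_x[I_x(t-)I_x(t)]}.
\end{align*}
For $x\ne y$, the \emph{transition reserve} $V_{xy}(t)$ is the density at $(t,x,y)$ of $\E[\sum_{k=1}^NY(\tau_k)\delta_{(\tau_k,\gamma_{k-1},\gamma_k)}]$ with respect to $\E[\sum_{k=1}^N\delta_{(\tau_k,\gamma_{k-1},\gamma_k)}]$. Both measures become finite after multiplication by $h(x)$ or $h(y)$. By \eqref{eq:campbell}, for $m$-a.e.\ $x$,
\begin{align}\label{eq:trans}\begin{split}
\E_x[Y(t)\,\mathcal{N}_x(\d t\times\d y)]&=V_{xy}(t)\,\E_x[\mathcal{N}_x(\d t\times\d y)],\\
\E_x[Y(t)\,\overline{\mathcal{N}}_x(\d t\times\d y)]&=V_{yx}(t)\,\E_x[\overline{\mathcal{N}}_x(\d t\times\d y)].
\end{split}\end{align}
Thus a single function serves as both the forward and the backward transition reserve.

We call an interval $(s,u]\subset(0,T]$ \emph{admissible} for $x$ if $\inf_{[s,u)}p_x>0$. By Lemma~\ref{lem:pos}, almost surely each $(\tau_k,\tau_{k+1}\wedge T]$ is admissible for $\gamma_k$.

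\section{Stochastic Thiele equation}\label{sec:thiele}

\begin{theorem}[Stochastic Thiele equation for jump information]\label{thm:thiele}
Let $\Gamma$ be a generator of $\G$, and let the contract be integrable and satisfy \eqref{M}. Then the reserve $V$ in \eqref{eq:version} is c\`adl\`ag and of finite variation, and almost surely
\begin{align}\label{eq:thiele}
0=\sum_{x\in E}I_x(t-)\bigg(V_x(\d t)-V_x(t-)\frac{\kappa(\d t)}{\kappa(t-)}+A_x(\d t)+R_x(\d t)\bigg),
\end{align}
where
\begin{align}\label{eq:R}
R_x(\d t):=\int_E\big(V_{xy}(t)-V_{xx}(t)\big)\lambda_x(\d t\times\d y)-\int_E\big(V_{yx}(t)-V_{xx}(t)\big)\overline{\lambda}_x(\d t\times\d y).
\end{align}
For $m$-a.e.\ $x$, on admissible intervals,
\begin{align}\label{eq:Rnet}
R_x(\d t)=-\frac{\E_x[(Y(t)-V_x(t))\,I_x(\d t)]}{p_x(t-)}.
\end{align}
\end{theorem}

\begin{theorem}[Integrable contracts]\label{thm:L1}
For arbitrary information $\G$, the following are equivalent.
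\begin{enumerate}
\item[(i)] Every integrable terminal payment has a regular reserve.
\item[(ii)] Every integrable contract has a regular reserve.
\item[(iii)] There are a generator of $\G$ and a weight $h$ such that
\begin{align}\label{K}\tag{K}
\sum_{k=0}^Nh(\gamma_k)\le1\quad\text{almost surely.}
\end{align}
\end{enumerate}
For a generator as in (iii), equation \eqref{eq:thiele} holds for every integrable contract.
\end{theorem}

For a weight $h$ and a Borel function $\theta:[0,\infty]\times E\to[-1,1]$, put
\begin{align*}
S_\theta:=\sum_{k=0}^Nh(\gamma_k)\big(\theta(\tau_k,\gamma_k)-\theta(\tau_{k+1},\gamma_k)\big).
\end{align*}
Let $C_n:=\{N\le n\}$, and let $R^n_x$ be the right-hand side of \eqref{eq:Rnet} with the factor $\1_{C_n}$ inserted under $\E_x$.

\begin{theorem}[Bounded contracts]\label{thm:Linf}
For arbitrary information $\G$, the following are equivalent.
\begin{enumerate}
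\item[(i)] Every bounded terminal payment has a regular reserve.
\item[(ii)] There are a generator of $\G$ and a weight $h$ such that
\begin{align}\label{B}\tag{B}
\sup_\theta\E|S_\theta|<\infty.
\end{align}
\end{enumerate}
In this case, for every generator and every bounded contract, $V$ is c\`adl\`ag and
\begin{align}\label{eq:pv}
\sup_{u\le T}\bigg|\int_{(0,u]}\sum_{x\in E}I_x(t-)\bigg(V_x(\d t)-V_x(t-)\frac{\kappa(\d t)}{\kappa(t-)}+A_x(\d t)+R^n_x(\d t)\bigg)\bigg|\longrightarrow0
\end{align}
in probability as $n\to\infty$. The integral of $V_x(\d t)$ over an interval means the increment of $V_x$.
\end{theorem}

We comment on the results before proving them. Condition \eqref{K} says that $E$ splits into countably many Borel sets, each of which receives a bounded number of sojourns. It implies \eqref{M} for all integrable contracts, and \eqref{M} implies \eqref{B}. In \eqref{B}, entries and exits may cancel. The forward and backward terms can then be separately infinite, and \eqref{eq:pv} gives a meaning to their difference. Section~\ref{sec:examples} shows that all of these cases occur. The necessity statements use terminal payments only. In a multi-state model with $\mathbb{F}=\mathcal{F}_T$, they therefore require only adapted contracts.

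As in \citet{CF2021}, the equation is not a closed system, because it contains the transition reserves. Once these are given, it determines the state-wise reserves.

\begin{proposition}\label{prop:unique}
In the setting of Theorem~\ref{thm:thiele}, the following holds for $m$-a.e.\ $x$. The function $W=V_x$ solves
\begin{align}\label{eq:W}\begin{split}
0={}&W(\d t)-W(t-)\frac{\kappa(\d t)}{\kappa(t-)}+A_x(\d t)+\int_E\big(V_{xy}(t)-W(t)\big)\lambda_x(\d t\times\d y)\\
&-\frac{p_x(t)}{p_x(t-)}\int_E\big(V_{yx}(t)-W(t)\big)\overline{\lambda}_x(\d t\times\d y)
\end{split}\end{align}
on every admissible interval, and $p_x(t)W(t)\to0$ as $t\uparrow r$ whenever $p_x(r-)=0$. Any function $W$ with these two properties and $W(T)=V_x(T)$ equals $V_x$ on $\{p_x>0\}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:thiele} and Proposition~\ref{prop:unique}]
By \eqref{M} and \eqref{eq:campbell}, we have $\E_x[(1+\Xi)N_x]<\infty$ for $m$-a.e.\ $x$. Fix such an $x$ for which \eqref{eq:trans} also holds, and drop the index $x$ from $p$ and $q$. By dominated convergence, $p$ and $q$ are c\`adl\`ag and of finite variation. The product rule for $I_xY$ and \eqref{eq:Y} give
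\begin{align}\label{eq:dq}
p(\d t)=\E_x[I_x(\d t)],\qquad q(\d t)=q(t-)\frac{\kappa(\d t)}{\kappa(t-)}-\E_x[I_x(t-)B(\d t)]+\E_x[Y(t)I_x(\d t)].
\end{align}
On an admissible interval, $V_x$ has finite variation and $q(\d t)=p(t-)V_x(\d t)+V_x(t)p(\d t)$. This also holds at the right endpoint if $p$ vanishes there. Dividing by $p(t-)$ shows that the bracket in \eqref{eq:thiele} vanishes when $R_x$ is given by \eqref{eq:Rnet}. Since $I_x(\d t)=\overline{\mathcal{N}}_x(\d t\times E)-\mathcal{N}_x(\d t\times E)$, it follows from \eqref{eq:trans} that $V_x$ solves \eqref{eq:W}.

We next compare \eqref{eq:R} with \eqref{eq:Rnet} on an admissible interval. Put
\begin{align*}
c=\E_x[I_x(t-)I_x(t)],\quad a=\E_x[\mathcal{N}_x(\{t\}\times E)],\quad\bar a=\E_x[\overline{\mathcal{N}}_x(\{t\}\times E)],\quad w=\E_x[Y(t)\overline{\mathcal{N}}_x(\{t\}\times E)].
\end{align*}
Then $p(t-)=c+a$, $p(t)=c+\bar a$, and $p(t)V_x(t)=cV_{xx}(t)+w$. Since $c\ge p(t-)/2$ for all but finitely many $t$, the function $V_{xx}$ is bounded, so \eqref{eq:R} is a finite signed measure. For all but countably many $t$ we have $a=\bar a=0$, and at those times $p(t-)=p(t)$ and $V_{xx}(t)=V_x(t)$. It thus suffices to compare atoms. We have
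\begin{align*}
w-\bar aV_x(t)=c\,\big(V_x(t)-V_{xx}(t)\big),\qquad w-\bar aV_{xx}(t)=p(t)\big(V_x(t)-V_{xx}(t)\big).
\end{align*}
Hence both measures have at $t$ the atom
\begin{align*}
\int_E\big(V_{xy}(t)-V_{xx}(t)\big)\lambda_x(\{t\}\times\d y)-\big(V_x(t)-V_{xx}(t)\big).
\end{align*}
If $p(t)=0$, we use here that $V_x(t)=V_{xx}(t)=0$. Lemma~\ref{lem:pos} now yields Theorem~\ref{thm:thiele}.

If $p(r-)=0$, then $q(r-)=0$, so $V_x$ satisfies the boundary condition of the proposition. Let $W$ be another solution. By the product rule, $U:=p\,(W-V_x)/\kappa$ is constant on the closure of each admissible interval. Given $s<T$ with $p(s)>0$, let $r>s$ be the supremum of all $u$ for which $(s,u]$ is admissible. If $p(r-)=0$, then $U(s)=U(r-)=0$. Otherwise $(s,r]$ is admissible, and $r=T$ or $p(r)=0$. In both cases $U(s)=U(r)=0$.
\end{proof}

\section{Regular reserves require jump information}\label{sec:jump}

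In this section $\G$ is arbitrary, and we assume:
\begin{align}\label{H}\tag{H}
\text{Every bounded terminal payment has a regular reserve.}
\end{align}

\begin{theorem}\label{thm:jump}
Under \eqref{H}, $\G$ is jump information.
\end{theorem}

\subsubsection*{Random signs and continuity}

Below, $(\varepsilon_j)$ are independent symmetric signs, and $\E_\varepsilon$ denotes averaging over them.

\begin{lemma}\label{lem:signs}
Let $X_j=(X_{ji})_i$ be finitely many measurable vectors on a finite measure space with measure $Q$, and put $\Sigma:=\sum_i(\sum_jX_{ji}^2)^{1/2}$. Then $\Sigma\ge(\sum_j|X_j|_1^2)^{1/2}$, and for $\delta>0$,
\begin{align*}
Q(\Sigma>4\delta)\le12\,\E_\varepsilon\Big[Q\Big(\Big|\sum_j\varepsilon_jX_j\Big|_1>\delta\Big)\Big].
\end{align*}
\end{lemma}
\begin{proof}
The first claim is Minkowski's inequality. Put $Z=|\sum_j\varepsilon_jX_j|_1$. The inequalities of Khintchine and Minkowski give $\E_\varepsilon[Z]\ge\Sigma/\sqrt3$ and $\E_\varepsilon[Z^2]\le\Sigma^2$. By the Paley--Zygmund inequality, $Z\ge\Sigma/4$ with $\varepsilon$-probability at least $1/12$. Now apply Fubini's theorem.
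\end{proof}

\begin{lemma}\label{lem:cont}
\begin{enumerate}
\item[(a)] The family $\{\|\Pi\xi\|:|\xi|\le1\}$ is bounded in probability. If all integrable terminal payments have regular reserves, then so is $\{\|\Pi\xi\|:\E|\xi|\le1\}$.
\item[(b)] If $(\xi_j)$ is uniformly bounded and $\xi_j\to0$ in probability, then $\|\Pi\xi_j\|\to0$ in probability.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\xi\mapsto P(\|\Pi\xi\|>a)=\sup_FP(\|\Pi\xi\|_F>a)$ is lower semicontinuous in the $L^1$-norm.

(a) For $\delta>0$, the closed sets $\{\xi:P(\|\Pi\xi\|>j)\le\delta\}$, $j\in\mathbb{N}$, cover $L^\infty$, respectively $L^1$. By Baire's theorem, one of them contains a closed ball of some radius $\rho>0$. Then $P(\|\Pi\xi\|>2j/\rho)\le2\delta$ on the unit ball.

(b) By (a), we may discard the part of $\xi_j$ below a threshold that tends to zero slowly. We may thus assume that $P(\xi_j\ne0)\to0$. Suppose that $P(\|\Pi\xi_j\|>\delta)>\delta$ along a subsequence. Pass to a sparse further subsequence, and set each $\xi_j$ to zero wherever a later one is non-zero. By lower semicontinuity this preserves the inequalities, and the supports are now disjoint. Given $k$, choose a grid $F$ with $P(\|\Pi\xi_j\|_F>\delta)>\delta$ for $j\le k$. Let $X_j$ consist of the terminal value and the increments of $\Pi\xi_j$ along $F$. The sums $\sum_{j\le k}\varepsilon_j\xi_j$ are uniformly bounded, so by (a) and Lemma~\ref{lem:signs}, $\Sigma$ is bounded in probability uniformly in $k$. On the other hand, with probability at least $\delta/2$, at least $k\delta/2$ of the $|X_j|_1$ exceed $\delta$. Then $\Sigma\ge\delta\sqrt{k\delta/2}$, a contradiction.
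\end{proof}

\subsubsection*{Conditional laws}

Let $\mathcal{P}$ be the standard Borel space of probability measures on $\Omega$. The total variation distance $d(\mu,\mu')=\sup_C|\mu(C)-\mu'(C)|$ is a complete metric on $\mathcal{P}$ and a Borel function on $\mathcal{P}^2$. For $t\in D$, let $\pi_t:\Omega\to\mathcal{P}$ be a Borel version of the regular conditional law given $\G_t$, with $\pi_t=\pi_T$ for $t>T$. Put $[\omega]_t:=\{\omega':\pi_t(\omega')=\pi_t(\omega)\}$. Then $\G_t=\sigma(\pi_t)\vee\mathcal{A}$, and $\pi_t(\omega)$ is carried by $[\omega]_t$ for a.e.\ $\omega$. For an event $C$, let $M_C:=\sup_{t\in D}\pi_t(\Omega\setminus C)$. By Lemma~\ref{lem:cont}(b),
\begin{align}\label{eq:halo}
M_C\to0\text{ in probability as }P(C)\to1.
\end{align}

For $s,t\in D$ and bounded $f\ge0$, define
\begin{align*}
Lf(\omega):=\int_{\Omega\setminus[\omega]_t}f\,\d\pi_s(\omega)+\int_{\Omega\setminus[\omega]_s}f\,\d\pi_t(\omega),\qquad J:=\{L1\ge1/2\}.
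\end{align*}
We think of $J$ as the event that the information changes substantially between $s$ and $t$.

\begin{lemma}\label{lem:L}
\begin{enumerate}
\item[(a)] $\E[g\,Lf]=\E[f\,Lg]$ for bounded $f,g\ge0$.
\item[(b)] $Lf=L(f\1_J)$ almost surely outside $J$.
\item[(c)] $d\big(\pi_s(\,\cdot\,|\,C),\pi_t(\,\cdot\,|\,C)\big)\le2L\1_C$ almost surely on $\{M_C\le1/2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The measure $P(\d\omega)\pi_s(\omega)(\d\omega')$ is symmetric, and so is the relation $\omega'\in[\omega]_t$. The same holds with $s$ and $t$ exchanged.

(b) Let $\omega\notin J$, so that $\pi_s(\omega)([\omega]_t)>1/2$. If $\omega'\in[\omega]_s\setminus[\omega]_t$, then $\pi_s(\omega')=\pi_s(\omega)$ and $[\omega']_t\cap[\omega]_t=\emptyset$. Hence $L1(\omega')>1/2$, so $\omega'\in J$. The second integral is treated likewise.

(c) Let $O=[\omega]_s\cap[\omega]_t$ and $Sf(\omega)=\int_Of\,\d\pi_s(\omega)$. As in (a), $S$ is symmetric. Moreover, $Sf$ is a function of $(\pi_s,\pi_t)$, and $S\phi=\phi\,S1$ for every bounded function $\phi$ of $(\pi_s,\pi_t)$. Thus $\E[\phi\,Sf]=\E[\phi f\,S1]$, which means that $Sf=S1\cdot\E[f\,|\,\G_s\vee\G_t]$. The same applies with $s$ and $t$ exchanged. So almost surely the restrictions of $\pi_s$ and $\pi_t$ to $O$ are multiples of one measure. It follows that one of $\pi_s(\,\cdot\,|\,C)$ and $\pi_t(\,\cdot\,|\,C)$ dominates the other on $O$. Their distance is therefore at most $\pi_s(\Omega\setminus O\,|\,C)+\pi_t(\Omega\setminus O\,|\,C)$, which is at most $2L\1_C$.
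\end{proof}

\begin{proposition}\label{prop:cadlag}
The conditional laws given $\G_t$, $t\ge0$, have a version $\pi$ whose paths are c\`adl\`ag for the metric $d$.
\end{proposition}
\begin{proof}
For a grid $F$, let $L_i$ and $J_i$ belong to the pair $(t_{i-1},t_i)$, and put $K:=\sum_i\1_{J_i}$.

\emph{Step 1: Test payments.} For $k\in\mathbb{N}$, let $a_i$ equal $1/k$ if $J_i$ occurs and is among the first $k$ of the events $J_1,J_2,\dots$ to occur. Otherwise let $a_i=0$. Then $\sum_ia_i\le1$ and $\sum_ia_i^2\le1/k$. We claim that
\begin{align}\label{eq:rho}
\rho:=\sum_iL_ia_i\to0\quad\text{in probability as }k\to\infty,\text{ uniformly in }F.
\end{align}
Take a finite Borel partition of $\mathcal{P}$ and pull it back to $\Omega$ by each $\pi_{t_i}$. Consider the variables $\xi_{i,0,O}=a_i\1_O$, with $O$ a cell for time $t_{i-1}$, and $\xi_{i,1,O'}=a_i\1_{O'}$, with $O'$ a cell for time $t_i$. Let $\xi_\varepsilon$ be their sum with independent signs. Then $|\xi_\varepsilon|\le2$ and $\E_\varepsilon[\xi_\varepsilon^2]\le2/k$. By Lemma~\ref{lem:cont}(b) and Markov's inequality, $\E_\varepsilon[P(\|\Pi\xi_\varepsilon\|>\delta)]\to0$ for each $\delta>0$, uniformly in the grid and the partition. Apply Lemma~\ref{lem:signs} to the increments along $F$ of the reserves of these variables. It shows that $\Sigma\to0$ in probability, with the same uniformity.

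If $O$ and $O'$ are the cells that contain $\omega$, then almost surely
\begin{align*}
(\pi_{t_i}-\pi_{t_{i-1}})(\xi_{i,1,O'}-\xi_{i,0,O})=\pi_{t_{i-1}}(a_i\1_{\Omega\setminus O'})+\pi_{t_i}(a_i\1_{\Omega\setminus O}),
\end{align*}
where $\pi(f)$ stands for $\int f\,\d\pi$. The sum over $i$ of the left-hand side is at most $\sqrt2\,\Sigma$. Along refining partitions that separate the points of $\mathcal{P}$, the right-hand side increases to $L_ia_i$. This proves \eqref{eq:rho}.

\emph{Step 2: $K$ is bounded in probability, uniformly in $F$.} Let $\delta>0$ and $C=\{\rho\le\delta\}$. On $J_i\cap\{M_C\le1/8\}$ we have $L_i\1_C\ge L_i1-2M_C\ge1/4$. On $\{K\ge k\}$ we have $\sum_ia_i=1$. By Lemma~\ref{lem:L}(a),
\begin{align*}
\delta\ge\E[\1_C\,\rho]=\E\Big[\sum_ia_iL_i\1_C\Big]\ge\tfrac14P(K\ge k,\,M_C\le1/8).
\end{align*}
Now \eqref{eq:rho} and \eqref{eq:halo} give $\limsup_k\sup_FP(K\ge k)\le4\delta$.

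\emph{Step 3: Oscillations.} Fix $\eta\in(0,1/2)$. Let $n_F$ be the largest number of pairs $u_1<v_1\le u_2<v_2\le\cdots$ in $F$ with $d(\pi_{u_j},\pi_{v_j})>3\eta$. Now put $C=\{K\le k\}$. On $\{M_C\le\eta\}$ we have $d(\pi_t,\pi_t(\,\cdot\,|\,C))\le\eta$ for all $t\in F$. On this event, Lemma~\ref{lem:L}(c) and (b), together with $L_i1\le2$, give
\begin{align*}
\eta\,n_F\le2\sum_iL_i\1_C\le4K+2\sum_iL_i\1_{C\cap J_i}.
\end{align*}
By Lemma~\ref{lem:L}(a), the last sum has expectation $\E[\1_C\sum_i\1_{J_i}L_i1]\le2k$. By Step 2 and \eqref{eq:halo}, $\sup_FP(M_C>\eta)\to0$ as $k\to\infty$. Hence $n_F$ is bounded in probability uniformly in $F$. Since $n_F$ increases with $F$, its supremum is almost surely finite.

Consequently, $\pi$ almost surely has one-sided $d$-limits along $D$ at every point, and the right limits $\pi_{t+}$ form a c\`adl\`ag path. For bounded $f$ and fixed $t$, right-continuity of $\Pi f$ gives $\pi_{t+}(f)=\Pi f(t)=\E[f\,|\,\G_t]$ almost surely. Thus $\pi_{t+}$ is the required version.
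\end{proof}

\subsubsection*{Construction of the labels}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Let $\Omega_0$ be a Borel set of probability one on which $\pi$ is c\`adl\`ag and $\pi_t(\omega)([\omega]_t)=1$ for all $t\in D$. Then
\begin{align}\label{eq:01}
d(\pi_t(\omega),\pi_t(\omega'))\in\{0,1\},\qquad\omega,\omega'\in\Omega_0,
\end{align}
first for $t\in D$, and then for all $t$ by right-continuity. Enumerate $D=\{s_1,s_2,\dots\}$, and consider the Borel sets
\begin{align*}
\mathcal{S}_n:=\{\mu\in\mathcal{P}:\mu(\Omega_0\cap\{\pi_{s_n}=\mu\})=1\}.
\end{align*}
Distinct elements of $\mathcal{S}_n$ have distance one, and $\pi_{s_n}\in\mathcal{S}_n$ almost surely. Call $t\in D$ \emph{good} for $\mu\in\mathcal{S}_n$ if $\mu(d(\pi_t,\mu)\le1/5)>0$. The time $s_n$ is good. Let $l$ be the supremum of the times in $D$ before $s_n$ that are not good, or $0$ if there are none. Let $r$ be the infimum of those after $s_n$, or $\infty$ if there are none. Put $\mathcal{I}_{n,\mu}:=[l,r)$. Its endpoints are Borel functions of $\mu$. By \eqref{eq:01},
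\begin{align}\label{eq:gap}
d(\pi_t(\omega),\mu)\notin(1/5,4/5),\qquad\omega\in\Omega_0,\ t\in\mathcal{I}_{n,\mu}.
\end{align}
This holds first for $t\in D\cap(l,r)$, and then by right-continuity.

Say that $(n,\mu)$ \emph{matches} at time $t$ if $\mu\in\mathcal{S}_n$, $t\in\mathcal{I}_{n,\mu}$, and $d(\pi_t,\mu)\le1/5$. For given $n$ and $t$, at most one $\mu$ matches. Let $\Gamma_t\in\mathbb{N}\times\mathcal{P}$ be the matching pair with the smallest $n$.

We check that $\Gamma$ is defined and has step paths. Any event has positive conditional probability almost everywhere on that event. So almost surely, for all $n$ and all $t\in D$, the inequality $d(\pi_t,\pi_{s_n})\le1/5$ implies that $t$ is good for $\pi_{s_n}$. Fix such an $\omega\in\Omega_0$. Split $[0,\infty)$ into finitely many intervals $[u,v)$ on each of which $\pi(\omega)$ has diameter at most $1/5$. If $s_n\in(u,v)$, then $(n,\pi_{s_n}(\omega))$ matches throughout $[u,v)$. For each $n'\le n$, at most one $\mu\in\mathcal{S}_{n'}$ comes within $1/5$ of the path on $[u,v)$. By \eqref{eq:gap}, this $\mu$ matches either on all of $[u,v)\cap\mathcal{I}_{n',\mu}$ or nowhere on it. Hence $\Gamma(\omega)$ is a right-continuous step function with finitely many jumps. On the exceptional null-set we let $\Gamma$ be constant.

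By the Lusin--Souslin theorem, a Borel set whose sections have at most one point is the graph of a Borel function. Therefore $\Gamma_t$ is almost surely a Borel function of $\pi_t$. Conversely, outside the null-set, $\Gamma_t(\omega)=\Gamma_t(\omega')$ implies $d(\pi_t(\omega),\pi_t(\omega'))\le2/5$, and hence $\pi_t(\omega)=\pi_t(\omega')$ by \eqref{eq:01}. By Blackwell's theorem, two Borel maps between standard Borel spaces with the same level sets generate the same $\sigma$-algebra. Thus $\sigma(\Gamma_t)\vee\mathcal{A}=\sigma(\pi_t)\vee\mathcal{A}=\G_t$.
\end{proof}

\section{Necessary and sufficient conditions}\label{sec:criteria}

This section proves Theorems~\ref{thm:L1} and~\ref{thm:Linf}. We use three known results.
\begin{itemize}
\item \citet{Yan1980}: Let $m$ be a finite measure, and let $\mathcal{K}\subset L^1_+(m)$ be convex, contain $0$, and be bounded in measure. Then there is a measurable $h$ with $0<h\le1$ and $\int hf\,\d m\le1$ for all $f\in\mathcal{K}$.
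\item \citet{Maurey1974}, see also Section~4.1 in \citet{Bichteler2002}: Let $Q$ be a finite measure and $\mathcal{T}:L^\infty(P)\to L^0(Q)$ be linear and continuous. Then there is a measurable $g>0$ with $\int g^2|\mathcal{T}\xi|^2\,\d Q\le\|\xi\|_\infty^2$ for all $\xi$.
\item The LePage series \citep[Section~1.4]{ST1994}: Let $(e_j)$ be the arrival times of a unit Poisson process and $(w_j)$ be i.i.d.\ and integrable, with these sequences and $(\varepsilon_j)$ independent. Then $\sum_j\varepsilon_jw_j/e_j$ converges almost surely and has the centered Cauchy law with scale $\frac{\pi}{2}\E|w_1|$.
\end{itemize}

Given a generator, put $q_{\xi,x}(t):=\E_x[\xi I_x(t)]$ for bounded $\xi$. A superscript $n$ on $p$, $q$, or $A$ means that $\1_{C_n}$ is inserted under $\E_x$; the denominator of $A$ is left unchanged. Since $P_x(C_n)\le n+1$, the functions $p^n_x$ and $q^n_x$ of a bounded contract are c\`adl\`ag and of finite variation, and they satisfy \eqref{eq:dq} with this factor inserted.

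\begin{lemma}\label{lem:reg}
Assume \eqref{H}, and let $\Gamma$ be any generator. Almost surely, $p_\Gamma$ is finite, c\`adl\`ag, and of finite variation, and $p^n_\Gamma/p_\Gamma=\Pi\1_{C_n}$. For $m$-a.e.\ $x$, the function $p_x$ is finite everywhere. For a bounded contract, almost surely $q^n_\Gamma/p_\Gamma\to V$ uniformly. In particular, $V$ is c\`adl\`ag, and $\Pi\xi=q_{\xi,\Gamma}/p_\Gamma$ for bounded $\xi$.
\end{lemma}
\begin{proof}
Put $U^n=\Pi\1_{C_n}$. By Lemma~\ref{lem:cont}(b) and monotonicity, almost surely $U^n\uparrow1$ uniformly. By \eqref{eq:version}, the identity $p^j_\Gamma U^n=p^n_\Gamma U^j$ holds almost surely on $D$, and hence everywhere by right-continuity. Choose $n$ with $\inf U^n\ge1/2$ and let $j\to\infty$. This gives $p_\Gamma=p^n_\Gamma/U^n$, which proves the path properties. The identity $p^n_\Gamma=p_\Gamma U^n$ then follows for all $n$.

For $m$-a.e.\ $x$, the process $p_\Gamma$ is finite $P_x$-a.e. If $p_x(t)>0$, then one of these paths has $\Gamma_t=x$, so $p_x(t)<\infty$. Finally, $|q_x-q_x^n|$ is at most a constant times $p_x-p_x^n$.
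\end{proof}

The next lemma transfers bounds on the reserves to bounds on the functions $q_{\xi,x}$.

\begin{lemma}\label{lem:local}
Under \eqref{H}, there is a generator with the following properties. If $\|\Pi\xi\|$ is bounded in probability over a family of bounded variables $\xi$, then $x\mapsto\|q_{\xi,x}\|$ is bounded in $m$-measure over this family. If $\|\Pi\xi_j\|\to0$ in probability, then $\|q_{\xi_j,x}\|\to0$ in $m$-measure.
\end{lemma}
\begin{proof}
Start with any generator $\Gamma$, which exists by Theorem~\ref{thm:jump}. Enumerate by $n\in\mathbb{N}$ the triples $(s,\delta,\pm)$ with $s\in D$ and $\delta\in\mathbb{Q}\cap(0,1]$. Let $\mathcal{J}_{n,x}$ be the largest interval of the form $[s,r)$, for the sign $+$, or $[l,s)$, for the sign $-$, such that $\tilde P_x(\Gamma=x\text{ on }\mathcal{J}_{n,x})\ge\delta$. It exists by continuity from above and right-continuity of $\Gamma$, and it may be empty. By Lemma~\ref{lem:pos}, almost surely each sojourn with label $x$ is covered by two of these intervals. With $n(t,x):=\min\{n:t\in\mathcal{J}_{n,x}\}$, the process $\Gamma'_t:=(\Gamma_t,n(t,\Gamma_t))$ is therefore again a generator.

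The label $(x,n)$ can only be used at times $t$ with $n(t,x)=n$. On the event $\{\Gamma=x\text{ on }\mathcal{J}_{n,x}\}$ it is used at all these times. By \eqref{eq:campbell}, for almost every new label $(x,n)$, the associated measure is a positive multiple of $P_x$ restricted to the event that $(x,n)$ is visited.

Replace $\Gamma$ by $\Gamma'$ and return to the old notation. We have shown that for $m$-a.e.\ $x$ there is an event $G_x$, jointly Borel in $(x,\omega)$, such that $\tilde P_x(G_x)>0$ and on $G_x$ we have $\Gamma_t=x$ whenever $p_x(t)>0$. By Lemma~\ref{lem:reg}, $P_x$-a.e.\ on $G_x$,
\begin{align*}
p_x=I_x\,p_\Gamma\qquad\text{and}\qquad q_{\xi,x}=p_x\,\Pi\xi\qquad\text{on }[0,T].
\end{align*}
Hence $\|p_x\|<\infty$, and $\|q_{\xi,x}\|\le2\|p_x\|\|\Pi\xi\|$ a.e.\ on $G_x$. The finite measure $P^*:=\int\tilde P_x(\,\cdot\,|\,G_x)\,m(\d x)$ is absolutely continuous with respect to $P$, and
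\begin{align*}
m\big(\|q_{\xi,x}\|>2a\|p_x\|\big)\le P^*(\|\Pi\xi\|>a),\qquad a>0.
\end{align*}
Both claims follow.
\end{proof}

\subsubsection*{Integrable contracts}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
Condition \eqref{K} implies \eqref{M} for every integrable contract. So (iii) implies (ii) and the last assertion by Theorem~\ref{thm:thiele}, and (ii) implies (i).

Assume (i), and take the generator of Lemma~\ref{lem:local}. Consider uniformly bounded sequences $b=(b_k)$ of non-negative random variables that vanish outside some $C_n$ and satisfy $\E[(\sum_{k=1}^Nb_k^2)^{1/2}]\le1$. The functions
\begin{align*}
f_b(x):=\E_x\Big[\sum_{k=1}^Nb_k\1_{\{\gamma_k=x\}}\Big]
\end{align*}
form a convex subset $\mathcal{K}$ of $L^1_+(m)$ that contains $0$. We show that it is bounded in measure.

Take a grid and a finite Borel partition of $E$. Let $\Omega'$ be the event that each grid interval $(t_{i-1},t_i]$ contains at most one jump and each cell contains at most one point of $\mathcal{R}$. For each $i$ and each cell $O$, put
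\begin{align*}
\xi_{i,O}:=\1_{\Omega'}\sum_{k=1}^Nb_k\1_{\{\tau_k\in(t_{i-1},t_i],\,\gamma_k\in O\}}.
\end{align*}
Then $\sum_{i,O}\xi_{i,O}^2\le\sum_{k=1}^Nb_k^2$, so the sum $\xi_\varepsilon$ with independent signs satisfies $\E_\varepsilon\E|\xi_\varepsilon|\le1$. Apply Lemma~\ref{lem:signs} on $(E,m)$ to the increments of the functions $q_{\xi_{i,O},x}$ along the grid. By Lemmas~\ref{lem:cont}(a) and~\ref{lem:local} and Markov's inequality, $\Sigma$ is bounded in $m$-measure, uniformly in $b$, the grid, and the partition. If $x\in O\cap\mathcal{R}$ and $\xi_{i,O}>0$, then the only jump in $(t_{i-1},t_i]$ leads into $x$. Hence, for $x\in O$,
\begin{align*}
q_{\xi_{i,O},x}(t_i)-q_{\xi_{i,O},x}(t_{i-1})=\E_x\Big[\1_{\Omega'}\sum_{k=1}^Nb_k\1_{\{\tau_k\in(t_{i-1},t_i],\,\gamma_k=x\}}\Big].
\end{align*}
Summing over $i$ gives $\Sigma\ge f_{b\1_{\Omega'}}$. As the grids exhaust $D\cap[0,T]$ and the partitions refine and separate points, $\Omega'\uparrow\Omega$. So $\mathcal{K}$ is bounded in measure.

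By Yan's theorem and \eqref{eq:campbell}, there is a weight $h$ with $\E[\sum_{k=1}^Nb_kh(\gamma_k)]\le1$ for all such $b$. Put $Z=(\sum_{k=1}^Nh(\gamma_k)^2)^{1/2}$ and $G=C_n\cap\{Z>1\}$. If $P(G)>0$, the choice $b_k=\1_Gh(\gamma_k)/\E[\1_GZ]$ gives $\E[\1_GZ^2]\le\E[\1_GZ]$, which is false. Thus $Z\le1$ almost surely, and the weight $h^2/2$ satisfies \eqref{K}.
\end{proof}

\subsubsection*{Bounded contracts}

\begin{proof}[Proof of Theorem~\ref{thm:Linf}]
\emph{(ii) implies (i).} Let $|\xi|\le1$, and let $F$ be a grid. Put $\theta(0,x)=0$. On $(t_{i-1},t_i]$, let $\theta(\cdot,x)$ be the sign of $q_{\xi,x}(t_i)-q_{\xi,x}(t_{i-1})$, and let $\theta(\infty,x)$ be the sign of $-q_{\xi,x}(T)$. By \eqref{eq:campbell},
\begin{align*}
\int_Eh(x)\|q_{\xi,x}\|_F\,m(\d x)=\E[\xi S_\theta].
\end{align*}
By \eqref{B} and monotone convergence, $q_{\xi,x}$ and $p_x=q_{1,x}$ have finite variation along $D$ for $m$-a.e.\ $x$. Let $\tilde q_x$ and $\tilde p_x$ be their right limits along $D$. We have $\int\E_x|I_x(u)-I_x(t)|\,m(\d x)=2P(\Gamma_u\ne\Gamma_t)\to0$ as $u\downarrow t$. So for each $t$, these limits agree $m$-a.e.\ with $q_{\xi,x}(t)$ and $p_x(t)$. Lemma~\ref{lem:pos} gives $\inf\tilde p_\Gamma>0$. Hence $\tilde q_\Gamma/\tilde p_\Gamma$ is a c\`adl\`ag modification of finite variation of $\E[\xi\,|\,\G_t]$.

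\emph{(i) implies (ii).} Take the generator of Lemma~\ref{lem:local}. On $[0,T]\cup\{\infty\}$, put
\begin{align*}
\iota_x:=\sum_{k=0}^N\1_{\{\gamma_k=x\}}(\delta_{\tau_k}-\delta_{\tau_{k+1}}),
\end{align*}
and let $\nu_x$ be the probability measure proportional to $\E_x[(N+1)^{-2}|\iota_x|]$. Let $Q_{\xi,x}$ be the signed measure of total mass zero whose distribution function on $[0,T]$ is $q_{\xi,x}$. Its total variation norm $|Q_{\xi,x}|$ is at most $2\|q_{\xi,x}\|$. If $\xi$ vanishes outside some $C_n$, then $Q_{\xi,x}=\E_x[\xi\iota_x]\ll\nu_x$. For any bounded $\xi$, Lemmas~\ref{lem:cont}(b) and~\ref{lem:local} give $\|q_{\xi\1_{\Omega\setminus C_n},x}\|\to0$ in $m$-measure. So $Q_{\xi,x}\ll\nu_x$ for $m$-a.e.\ $x$, with a jointly measurable density $\phi_\xi(x,t)$.

Extend $(E,m)$ by sequences $(\varepsilon_j)$, $(e_j)$, and $(u_j)$ that are independent given $x$, where the first two are as above and the $u_j$ are i.i.d.\ with law $\nu_x$. Put
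\begin{align*}
\mathcal{T}\xi:=\sum_j\varepsilon_j\,\phi_\xi(x,u_j)/e_j.
\end{align*}
Given $x$, this variable is Cauchy with scale $\frac\pi2|Q_{\xi,x}|$. By Lemmas~\ref{lem:cont}(a) and~\ref{lem:local}, the linear map $\mathcal{T}:L^\infty\to L^0$ is continuous. Take $g$ from Maurey's theorem, and choose a weight $h$ such that $g\ge h(x)$ with conditional probability at least $3/4$. Since $|\mathcal{T}\xi|\ge|Q_{\xi,x}|$ with conditional probability at least $1/2$, we obtain
\begin{align*}
\int_Eh(x)^2|Q_{\xi,x}|^2\,m(\d x)\le4\|\xi\|_\infty^2.
\end{align*}
For $\xi=\1_{C_n}\operatorname{sign}(S_\theta)$, formula \eqref{eq:campbell} and $m(E)\le1$ now yield
\begin{align*}
\E[\1_{C_n}|S_\theta|]=\int_Eh(x)\int\theta(t,x)\,Q_{\xi,x}(\d t)\,m(\d x)\le2.
\end{align*}
Letting $n\to\infty$ gives \eqref{B}.

\emph{Proof of \eqref{eq:pv}.} Let $\Gamma$ be any generator. We work on one of the finitely many intervals $(\tau_k,\tau_{k+1}\wedge T]$, with $x=\gamma_k$. Put $U^n=p^n_x/p_x$ and $V^n=q^n_x/p_x$. By Lemmas~\ref{lem:pos} and~\ref{lem:reg}, $p_x$ has finite variation there and $p_x(t-)$ is bounded away from zero. By \eqref{eq:dq} for $p_x^n$ and $q_x^n$,
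\begin{align*}
R^n_x(\d t)=V^n(t-)\frac{\kappa(\d t)}{\kappa(t-)}-A^n_x(\d t)-\frac{q^n_x(\d t)-V_x(t)p^n_x(\d t)}{p_x(t-)}.
\end{align*}
Applying the product rule to $q^n_x=p_xV^n$ and $p^n_x=p_xU^n$, we find
\begin{align}\label{eq:error}\begin{split}
&V^n(\d t)-V^n(t-)\frac{\kappa(\d t)}{\kappa(t-)}+A^n_x(\d t)+R^n_x(\d t)\\
&\qquad=V_x(t)U^n(\d t)-\big(V^n(t)-V_x(t)U^n(t)\big)\frac{p_x(\d t)}{p_x(t-)}.
\end{split}\end{align}
On $[\tau_k,\tau_{k+1})$, Lemmas~\ref{lem:cont}(b) and~\ref{lem:reg} show that $V^n\to V_x$ uniformly, and that $U^n\to1$ uniformly and in variation, in probability. At the right endpoint, $p_x$ is finite. If it is positive there, then $V^n\to V_x$ and $U^n\to1$ at that point by dominated convergence. If it vanishes, then so do $V^n$, $V_x$, and $U^n$. Since $V_x$ is bounded, the right-hand side of \eqref{eq:error} tends to zero in variation, in probability. Finally, \eqref{eq:campbell} gives $\E_x[\int I_x(t-)\,|B|(\d t)]<\infty$ for $m$-a.e.\ $x$, so $A^n_x\to A_x$ in variation. This proves \eqref{eq:pv}.
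\end{proof}

\section{Examples}\label{sec:examples}

Let $Z$ be the state of the insured, a non-explosive jump process on a countable space.

\subsubsection*{Discarding at changes of state}

In \citet{CF2021}, the information has the generator $\Gamma_t=(\mathcal{Z}_t,\zeta_{\mathcal{Z}_t})$. Here $\mathcal{Z}$ takes countably many values and visits each at most once, and $\zeta_z$ is the information retained in state $z$. Any weight $h(z,e)=c_z$ with $\sum_zc_z\le1$ satisfies \eqref{K}. So \eqref{eq:thiele} holds for every integrable contract, even if the expected number of transitions is infinite. For payments of their form, $A_x$ splits into averaged sojourn payments and averaged transition payments. Moving the latter into the forward integral gives their Theorem~7.1, and summing over the visit counter gives their Theorem~7.2.

\subsubsection*{Automatic deletion}

Suppose that data are deleted after a period $w>0$, so that $\G_t=\sigma(Z_s:(t-w)^+\le s\le t)\vee\mathcal{A}$. Let $\Gamma_t$ consist of $Z_{(t-w)^+}$ and the list of jump times and new states in $((t-w)^+,t]$. Consider two times at most $w$ apart at which the list has length $j$. Between them, at most $j$ entries are added and at most $j$ are removed. Hence at most $(2j+1)\lceil T/w\rceil$ sojourns have a list of length $j$. Thus \eqref{K} holds, and every integrable contract obeys \eqref{eq:thiele}, without any moment assumption on $Z$.

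\subsubsection*{As-if-Markov information}

For $\G_t=\sigma(Z_t)\vee\mathcal{A}$ we may take $\Gamma=Z$. Condition \eqref{M} then says that $\E[(1+\Xi)N_j]<\infty$ for every state $j$.

Separate integrability of $\Xi$ and $N$ is not enough. Let $Z$ be a Markov chain on $\{1,2\}$ with positive constant rates and $Z_0=1$. With positive probability $Z$ never jumps, and $P(Z_t=1)$ is smooth and positive. So if $\xi$ has a regular reserve, then $t\mapsto\E[\xi I_1(t)]$ has finite variation along $D$. If this were true for all $\xi\in L^1$, the uniform boundedness principle would bound
\begin{align*}
\Big\|\sum_i(-1)^i\big(I_1(t_i)-I_1(t_{i-1})\big)\Big\|_\infty
\end{align*}
over all grids. This is false, since $Z$ alternates along any grid with positive probability. Thus the conditions of Theorem~\ref{thm:L1} fail, although \eqref{M} holds for all bounded contracts. For filtrations generated by jump processes, no such difference between bounded and integrable payments exists.

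The same argument applies if the insurer also knows the number of the current sojourn while in state~2. That information fits the framework of \citet{C2021}. The finite variation assertion in Theorem~4.1 of the arXiv version of that paper therefore needs a further assumption when a set of active pieces of information can recur. The model of \citet{CF2021} is not affected, as it satisfies \eqref{K}.

\subsubsection*{Heavy-tailed frailty}

Given an unobserved rate $\Lambda>0$, let $Z$ be the stationary chain on $\{-1,1\}$ that switches at rate $\Lambda$, and let $\G_t=\sigma(Z_t)\vee\mathcal{A}$. Suppose that $\E[\Lambda]=\infty$ but $\E[\sqrt\Lambda]<\infty$. The forward and backward rates of $Z$ are then infinite on every interval. Nevertheless, \eqref{B} holds with $h=1$.

Indeed, $S_\theta$ differs by at most $2$ from $\int_{(0,T]}\vartheta\,\d Z$, where $\vartheta=(\theta(\cdot,1)-\theta(\cdot,-1))/2$. Given $\Lambda$, the process $M_t=Z_t+2\Lambda\int_0^tZ_s\,\d s$ is a martingale with predictable variation $4\Lambda t$. The function $\bar\vartheta(t)=2\Lambda\int_t^Te^{-2\Lambda(s-t)}\vartheta(s)\,\d s$ is bounded by one, and
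\begin{align*}
\vartheta\,\d Z=(\vartheta-\bar\vartheta)\,\d M+\d(\bar\vartheta Z).
\end{align*}
Hence $\E|S_\theta|\le4+4\,\E[\sqrt{\Lambda T}]$. The two integrals in \eqref{eq:R} are not available in this model, but the Thiele equation holds in the form \eqref{eq:pv}.

\subsubsection*{Scores with changing weights}

Let $\eta_1$ and $\eta_2$ be two quantities recorded in the first year, with a joint density. Suppose that at each time $t\in[1,2]$ the insurer may use only the score $\eta_1+t\eta_2$. Given $\G_t$, the pair $(\eta_1,\eta_2)$ has a diffuse law on a line whose direction depends on $t$. So $d(\pi_s,\pi_t)=1$ almost surely for distinct $s,t\in[1,2]$. By Proposition~\ref{prop:cadlag}, some bounded payment has no regular reserve. No path-wise Thiele equation can cover all bounded contracts under this information.

\end{document}
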